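\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ntsc}{\textbf{NTSC}\xspace}
\newcommand{\wntsc}{\textbf{weak-NTSC}\xspace}
\newcommand{\R}{\mathbb{R}}

\title{Finding $k$ in $k$-means by counting disjoint balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Bhattacharyya, Kannan and Kumar proved that the number $k$ of clusters can be computed in polynomial time from the data alone, provided the clusters are well separated and have no tight sub-cluster (\ntsc). We give a short, self-contained proof. To every large subset of the data we attach a ball, and show that this ball must contain a cluster mean. Hence at most $k$ of these balls are pairwise disjoint. A greedy choice among the balls of nearest-neighbour sets in an SVD subspace finds $k$ disjoint ones. The argument needs only the weak form of \ntsc, and it lowers the separation from $O(1/w_0^{11})$ to $O(1/w_0^4)$ standard deviations, where $w_0$ is the unknown minimum cluster weight.

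\section{Introduction}

Most clustering algorithms must be told the number of clusters. Bhattacharyya, Kannan and Kumar~\cite{BKK20} gave deterministic conditions under which this number is determined by the data and can be computed efficiently. In their set-up, $n$ points have a hidden \emph{Ground Truth (GT)} partition $C_1,\ldots,C_k$. Each cluster holds at least a $w_0$ fraction of the points, and the cluster means are $\mathrm{poly}(1/w_0)$ standard deviations apart. Moreover, no large subset of a cluster is much more concentrated than the cluster itself. This last condition is called \ntsc when it is imposed in every direction, and \wntsc when it is imposed only on the largest directional standard deviation. Section~\ref{sec:prel} has the definitions.

Their first result characterizes $k$, though not in an efficiently computable way.

\begin{theorem}[{\cite[Theorem 1.1]{BKK20}}]\label{thm:char}
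If the GT satisfies weak separation and \wntsc, then $k$ is the least number of parts in a partition of the data satisfying \wntsc.
\end{theorem}

Their main theorem, \cite[Theorem 1.2]{BKK20}, computes $k$ in polynomial time under well-separatedness and \ntsc, without knowing $w_0$. The purpose of this paper is a simpler proof of that theorem.

\subsection{Our Contributions}
\begin{itemize}
\item A short proof of the main theorem. It consists of four short lemmas and the bias--variance identity. The only result we quote is that the truncated SVD is a best low-rank approximation.
\item Weaker hypotheses at no extra cost. We use only \wntsc, for which \cite[Theorem 1.3]{BKK20} gives a separate algorithm that solves convex programs and must be told $w_0$. We also use a smaller separation.
\item One lemma behind all three results. Theorem~\ref{thm:char} follows in a few lines from the lemma on which the algorithm rests.
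\end{itemize}

\subsection{Statement of Results and Our Techniques}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm which, given only the point set $P$, outputs $k$ whenever $P$ has a GT with $k$ clusters satisfying well-separatedness and \wntsc. In particular, it does so under well-separatedness and \ntsc.
\end{theorem}

The algorithm of \cite{BKK20} guesses $w_0$ and removes approximate clusters one at a time, and its analysis tracks the points misplaced along the way. A wrong guess might give too many clusters or too few. Each outcome is therefore put through a pruning test, and one must show that the test accepts the right guess and rejects both kinds of error.

We use an estimate which \emph{never exceeds $k$, whatever the guess}. We can then output the largest estimate, and no test is needed. Suppose a large set $S$ is concentrated around a point $c$. A sizeable piece of $S$ lies in one cluster. By \wntsc this whole cluster is concentrated, so its mean lies in a ball around $c$ whose radius can be computed from $S$. A badly chosen $S$ gives a large ball, but the ball still contains a mean. Thus disjoint balls certify a lower bound on $k$.

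It remains to find, for one guess, a small ball near each mean. We let $S$ be the set of nearest neighbours of a data point in the SVD subspace. For a suitable point of each cluster, $S$ is concentrated inside the subspace. Orthogonally to the subspace, the \emph{entire} data set is concentrated. We never need to know which clusters the points of $S$ come from, and no point is ever removed.

\subsection{Related Work}

The model and the theorems reproved here are due to \cite{BKK20}. The proof of the main theorem in Section~3 of that paper goes through sixteen lemmas, claims and corollaries. Two of our ingredients already appear in \cite{BKK20}. One is the use of nearest-neighbour sets in the $1/w_0$-dimensional SVD subspace. The other is Lemma~2.1 there, which bounds the distance between the means of a cluster and of a large subset in terms of the spread of the subset. Our Lemma~\ref{lem:ball} redoes this calculation for sets that need not lie in one cluster. What we add is the one-sided count, which replaces peeling, pruning and testing, and the use of inequality~\eqref{eq:split} in place of the convex program.

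In later work~\cite{BKK22}, the same authors allow the separation of two clusters to scale with their own standard deviations, at the price of a $\mathrm{poly}(k,\log n)$ factor. They find subsets of low variance by rounding a semidefinite program with Cheeger's inequality, count those with well-separated means, and use a test to choose among guesses for the minimum cluster size. (This description relies on the abstract of \cite{BKK22} and the account in \cite{DKLP23}.) The idea of counting well-separated subsets of low variance is thus theirs. Diakonikolas, Kane, Lee and Pittas~\cite{DKLP23} reach the optimal pairwise separation by list-decodable mean estimation, followed by convex programs that prune candidate means in increasing order of scale. Their algorithm is given the minimum weight, and it returns exactly $k$ clusters under a quantitatively stronger sub-cluster condition. We make no algorithmic claim under the pairwise separation of these two papers. For Gaussian mixtures, the number of components can also be estimated by thresholding a spectrum~\cite{GN26,Qing26}; those analyses use the Gaussian model.

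Comparing the data matrix with the low-rank matrix of cluster means is standard in spectral clustering~\cite{McS01,KK10,AS12}. Choosing disjoint balls greedily in order of radius is a Vitali-type argument, familiar from facility location~\cite{MP03} and from density nets~\cite{CDG06}.

\subsection{Preliminaries}\label{sec:prel}

Let $P$ be a set of $n$ points in $\R^d$ with GT partition $C_1,\ldots,C_k$. For nonempty $S\subseteq P$, let $\mu(S)$ be its mean, and let
\[
\sigma(S)^2=\max_{|v|=1}\frac1{|S|}\sum_{x\in S}\big(v\cdot(x-\mu(S))\big)^2,\qquad \sigma_0=\max_i\sigma(C_i).
\]
We write $\|\cdot\|$ for the spectral norm. The first condition below is assumed throughout, as it is in \cite{BKK20}.

\medskip\noindent
\textbf{Minimum Cluster Weight Condition:} $|C_i|\ge w_0n$ for all $i$, and $n\ge100/w_0^5$. With $s_0:=\lceil1/w_0\rceil$, this gives
\begin{equation}\label{eq:s0}
k\le s_0\le 2/w_0\le n^{1/5}\qquad\text{and}\qquad |C_i|\ge\lceil n/s_0\rceil\quad\text{for all }i.
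\end{equation}

\noindent
\textbf{Separation Condition:} Let $\gamma=4000/w_0^4$. \emph{Well-separatedness} means that $|\mu(C_i)-\mu(C_j)|>\gamma\sigma_0$ for all $i\ne j$. \emph{Weak separation} means that $|\mu(C_i)-\mu(C_j)|>\gamma(\sigma(C_i)+\sigma(C_j))$ for all $i\neq j$. The conditions in \cite{BKK20} have $\gamma=K/w_0^{11}$ for a large constant $K$, and so imply these.\footnote{They are stated with non-strict inequalities. This makes no difference once $K>4000$, since a cluster with two distinct points has $\sigma>0$. Repeated points may also be allowed, as long as the cluster means are distinct.}

\medskip\noindent
\textbf{No Tight Sub-cluster Conditions:} A partition of $P$ satisfies \wntsc if, for every part $X$ and every $T\subseteq X$ with $|T|\ge\sqrt n\log n/100$,\footnote{The definition of \wntsc in \cite{BKK20} prints $|T|/|C_\ell|$ for $|T|$ in this threshold. We use the form that appears in its proofs and in its definition of \ntsc.}
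\begin{equation}\label{eq:ntsc}
\sigma(T)^2\ge\frac{|T|^2}{125\,|X|^2}\,\sigma(X)^2 .
\end{equation}
It satisfies \ntsc if \eqref{eq:ntsc} holds for the projections of $T$ and $X$ on every line. Taking the line along which $X$ has the largest variance shows that \ntsc implies \wntsc.

\begin{definition}
The \emph{spread} of $S\subseteq P$ around a point $c\in\R^d$ is
\[
\rho(S,c)=\max_{|v|=1}\Big(\frac1n\sum_{x\in S}\big(v\cdot(x-c)\big)^2\Big)^{1/2}.
\]
\end{definition}

Thus $\sqrt n\,\rho(S,c)$ is the spectral norm of the matrix with rows $x-c$, $x\in S$. Since we divide by $n$ and not by $|S|$, we have $\rho(S,\mu(S))\le\sigma(S)$. The next claim follows from the bias--variance identity, which is written out in the appendix.

\begin{claim}\label{cl:basic}
Let $s\ge1$ and $T\subseteq S\subseteq P$ with $|T|\ge n/s^2$. For every $c\in\R^d$, both $\sigma(T)$ and $|\mu(T)-c|$ are at most $s\,\rho(S,c)$.
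\end{claim}

Section~\ref{sec:cert} proves the key lemma and deduces Theorem~\ref{thm:char}. Section~\ref{sec:poly} proves Theorem~\ref{thm:main}.

\section{A Simple Certificate for Identifying $k$}\label{sec:cert}

Let $B_s(S,c)$ denote the closed ball in $\R^d$ with center $c$ and radius $13s^4\rho(S,c)$. The key lemma uses neither separation nor a minimum weight.

\begin{lemma}\label{lem:ball}
Let $1\le s\le n^{1/5}$, and consider a partition of $P$ into at most $s$ parts which satisfies \wntsc. For every $S\subseteq P$ with $|S|\ge n/s$ and every $c\in\R^d$, the ball $B_s(S,c)$ contains the mean of some part.
\end{lemma}

\begin{proof}
Write $\rho=\rho(S,c)$. By averaging, some part $X$ meets $S$ in a set $T$ with
\[
|T|\ge n/s^2\ge n^{3/5}\ge\sqrt n\log n/100 .
\]
As $|X|/|T|\le s^2$, inequality~\eqref{eq:ntsc} and Claim~\ref{cl:basic} give $\sigma(X)\le12s^2\sigma(T)\le12s^3\rho$. Now apply Claim~\ref{cl:basic} to $T\subseteq S$ with the point $c$, and to $T\subseteq X$ with the point $\mu(X)$:
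\[
|c-\mu(X)|\le|c-\mu(T)|+|\mu(T)-\mu(X)|\le s\rho+s\,\sigma(X)\le13s^4\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The GT itself satisfies \wntsc. Consider any partition with at most $k$ parts which does so. The ball $B_{s_0}(C_i,\mu(C_i))$ has radius at most $13s_0^4\sigma(C_i)\le\gamma\sigma(C_i)$, so weak separation makes these $k$ balls disjoint. By \eqref{eq:s0} and Lemma~\ref{lem:ball}, each contains the mean of a part. Hence there are $k$ parts.
\end{proof}

\section{Polynomial Time Algorithm for Identifying $k$}\label{sec:poly}

We now prove Theorem~\ref{thm:main}, so assume that the GT satisfies well-separatedness and \wntsc. Let $A$ be the $n\times d$ matrix whose rows are the points of $P$. The algorithm is in Figure~\ref{fig:alg}, where $s$ plays the role of a guess for $1/w_0$. It computes one SVD and at most $n^{6/5}$ spectral norms, and otherwise only computes and sorts distances. So it runs in polynomial time.

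\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
For $s=1,2,\ldots,\lfloor n^{1/5}\rfloor$:
\begin{enumerate}
\item Let $\pi$ be the orthogonal projection on the span of the top $\min(s,d)$ right singular vectors of $A$.
\item For each $x\in P$, let $S_x$ consist of the $\lceil n/s\rceil$ points $y\in P$ with the smallest values of $|\pi(y)-\pi(x)|$, and let $B_x=B_s(S_x,\pi(x))$.
\item Scan the balls $B_x$ in order of increasing radius. Keep a ball if it is disjoint from all balls kept before it.
\item Let $k_s$ be the smaller of $s$ and the number of balls kept.
\end{enumerate}
Output $\max_s k_s$.
\end{minipage}}
\caption{\textbf{CountBalls}$(P)$. Ties are broken arbitrarily. The radius of $B_x$ is computed from the original points of $S_x$, not from their projections.}
\label{fig:alg}
\end{figure}

\paragraph{Analysis}
First, no guess overestimates $k$.

\begin{lemma}\label{lem:upper}
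$k_s\le k$ for every $s$.
\end{lemma}

\begin{proof}
If $s<k$, then $k_s\le s<k$. If $s\ge k$, then by Lemma~\ref{lem:ball} every ball $B_x$ contains one of the $k$ means $\mu(C_i)$, and the kept balls are disjoint.
\end{proof}

Next, the guess $s_0$ produces a small ball near every mean. The algorithm tries this guess, by \eqref{eq:s0}. Put $R=39s_0^4\sigma_0$.

\begin{lemma}\label{lem:small}
Let $s=s_0$. For every $i$, some ball $B_x$ has radius at most $R$ and center within distance $R$ of $\mu(C_i)$.
\end{lemma}

\begin{proof}
Form the matrix $C$ from $A$ by replacing each point with the mean of its cluster. Then $C$ has rank at most $k\le s$, and $\|A-C\|^2\le\sum_j|C_j|\sigma(C_j)^2\le n\sigma_0^2$. By the Eckart--Young--Mirsky theorem~\cite{Mir60}, the matrix $\pi(A)$ of projected rows is closest to $A$ in spectral norm among all matrices of rank at most $s$. So $\|A-\pi(A)\|\le\sigma_0\sqrt n$.

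Given $S\subseteq P$ and $x\in P$, split each row $y-\pi(x)$, $y\in S$, as $(y-\pi(y))+(\pi(y)-\pi(x))$. The first terms form a submatrix of $A-\pi(A)$. Bounding the spectral norm of the second terms by their Frobenius norm, we get
\begin{equation}\label{eq:split}
\rho(S,\pi(x))\le\sigma_0+\Big(\frac1n\sum_{y\in S}|\pi(y)-\pi(x)|^2\Big)^{1/2}.
\end{equation}

The average of $|\pi(y)-\pi(x)|^2$ over $(x,y)\in C_i\times C_i$ is twice the sum of the variances of $C_i$ along at most $s$ orthonormal directions. So we can fix $x\in C_i$ for which the average over $y\in C_i$ is at most $2s\sigma_0^2$. The average over $y\in S_x$ is no larger, because $S_x$ collects the smallest values and $|S_x|\le|C_i|$. Since $|S_x|\le2n/s$ and $|C_i|\le n$, inequality~\eqref{eq:split} gives
\[
\rho(S_x,\pi(x))\le3\sigma_0\qquad\text{and}\qquad\rho(C_i,\pi(x))\le(1+\sqrt{2s})\,\sigma_0\le3s\sigma_0 .
\]
By the first bound, $B_x$ has radius at most $R$. By the second bound and Claim~\ref{cl:basic} with $T=S=C_i$, we have $|\mu(C_i)-\pi(x)|\le3s^2\sigma_0\le R$.
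\end{proof}

\begin{lemma}\label{lem:lower}
$k_{s_0}\ge k$.
\end{lemma}

\begin{proof}
The ball given by Lemma~\ref{lem:small} for $C_i$ is either kept or meets a kept ball of no larger radius. In both cases, some kept ball of radius at most $R$ has its center within $3R$ of $\mu(C_i)$. These kept balls are different for different $i$, because $6R\le3744\,\sigma_0/w_0^4\le\gamma\sigma_0$ and the means are more than $\gamma\sigma_0$ apart. So at least $k$ balls are kept. Finally, $s_0\ge k$.
\end{proof}

By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the output is $k$. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
As in \cite{BKK20}, we treat the SVD as a polynomial time primitive. Exactness is not needed. Lemma~\ref{lem:upper} holds for any projection $\pi$ and any overestimates of the radii. Losing a constant factor in the radii, or in the bound on $\|A-\pi(A)\|$, changes only the constants in $R$ and $\gamma$.
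\end{remark}

The algorithm of \cite{BKK20} also yields an approximate clustering. So do the balls.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, one can find in polynomial time points $c_1,\ldots,c_k$ with $|c_i-\mu(C_i)|\le R$, up to relabeling. Assigning each point to its nearest $c_j$ misplaces at most a $36k/\gamma^2$ fraction of each cluster.
\end{corollary}

\begin{proof}
If $k_s=k$, then $s\ge k$, so by Lemma~\ref{lem:ball} exactly $k$ balls are kept and each contains its own mean. Among such $s$, choose one whose largest kept radius is least, and take the centers of its kept balls. This radius is at most $R$, by the proof of Lemma~\ref{lem:lower}. Let $i\ne j$ and $\Delta=|\mu(C_i)-\mu(C_j)|>\gamma\sigma_0\ge6R$. A point of $C_i$ assigned to $c_j$ deviates from $\mu(C_i)$, in the direction of $c_j-c_i$, by at least $|c_j-c_i|/2-R\ge\Delta/2-2R\ge\Delta/6$. By Chebyshev's inequality, at most a $36/\gamma^2$ fraction of $C_i$ does so. Now sum over $j$.
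\end{proof}

\section*{Appendix}
\subsection*{Missing proof from Section~\ref{sec:prel}}

\begin{proof}[Proof of Claim~\ref{cl:basic}]
For every unit vector $v$,
\[
\frac1{|T|}\sum_{x\in T}\big(v\cdot(x-\mu(T))\big)^2+\big(v\cdot(\mu(T)-c)\big)^2
=\frac1{|T|}\sum_{x\in T}\big(v\cdot(x-c)\big)^2\le\frac n{|T|}\,\rho(S,c)^2\le s^2\rho(S,c)^2 .
\]
Both terms on the left are nonnegative. Maximizing each separately over $v$ gives the two bounds.
\end{proof}

\end{document}
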